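# Conformable Ginzburg–Landau theory with thermal fluctuations: Exact critical exponents in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformable approach to phase transitions expresses each critical exponent through a deformation index $\mu$ and a constant that has to be fitted. We derive the exponents instead from a single conformable Ginzburg–Landau functional in one dimension, for any number $N$ of field components and with thermal fluctuations included exactly. The undeformed model has no transition. The deformed model orders below $T_c$ for all $0<\mu<1$ if $N=1$, and precisely for $\mu<1/2$ if $N\ge2$. For $\mu<1/4$, the exponents of the order parameter at the end of the system are $\beta=1/2$, $\gamma=1$, $\nu=1/(2\mu)$ and $\eta=2-2\mu$. At $\mu=1/4$, the exponents $\beta$, $\gamma$ and $\eta$ vary continuously with the coupling and are fixed by the gap of a quartic oscillator. For $\mu>1/4$, the order parameter has an essential singularity, which we determine up to a bounded factor. All results are proved at arbitrary coupling.

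## I. Introduction

Close to a continuous phase transition, the heat capacity, magnetization, susceptibility and correlation length are described by exponents $\alpha$, $\beta$, $\gamma$ and $\nu$. Ginzburg–Landau (GL) theory gives their mean-field values, and thermal fluctuations decide whether those values survive. For a uniform one-dimensional system, fluctuations remove the transition altogether [1].

Weberszpil and Metzler [2] proposed to describe departures from mean-field behavior with the conformable derivative [3],

$$D_x^{(\mu)}f=x^{1-\mu}\frac{df}{dx}.\tag{1}$$

They postulate a first-order equation in the temperature for each observable $Q$ and obtain exponents of the form $k_QT_c^{\mu_Q-1}$. Since each $k_Q$ is free, these expressions do not restrict the exponents. They also insert the operator (1) into the gradient term of the GL free energy, and examine the one-dimensional model with a trial function, without fluctuations. A microscopic motivation for conformable dynamics is given in [4]. Other authors have stressed that (1) is an ordinary derivative in a new coordinate [5,6], which raises the question of whether it can produce new critical behavior at all.

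In this work we solve the statistical mechanics of that one-dimensional model,

$$\mathcal F[\psi]=\int_1^L\Big[a_0(T-T_c)|\psi|^2+\frac b2|\psi|^4+\frac1{2m}\big|D_x^{(\mu)}\psi\big|^2\Big]dx .\tag{2}$$

Here $0<\mu<1$, lengths are measured in units of a microscopic cutoff, and $\psi$ has $N$ real components. Let $\tau\propto T-T_c$ be the reduced temperature and $g\propto b$ the coupling. Our central result is that the spontaneous magnetization at $x=1$ obeys

$$M\asymp\begin{cases}|\tau|^{1/2},&\mu<1/4,\\[2pt]|\tau|^{2\Delta(g)},&\mu=1/4,\\[2pt]\exp\big(-\mathcal C\,|\tau|^{-\kappa}\big),&\mu>1/4,\end{cases}\qquad\kappa=\frac{4\mu-1}{2(1-\mu)},\tag{3}$$

as $\tau\uparrow0$. If $N\ge2$, the last line requires $\mu<1/2$, and $M=0$ otherwise. The numbers $\Delta$ and $\mathcal C$ are given in Eqs. (14) and (23). We also obtain $\alpha$, $\gamma$, $\nu$ and $\eta$, with no adjustable constant.

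Throughout, $|\tau|\le\tau_0$ for an arbitrary fixed $\tau_0$. The letters $c$ and $C$ denote positive constants that depend only on $\mu,N,g,\tau_0$. We write $f_1\asymp f_2$ if $c\le f_1/f_2\le C$, and $f_1\sim f_2$ if the ratio tends to one.

### Inhomogeneous systems and local exponents

Several ingredients have precedents. The mapping of a GL chain to a quantum oscillator is due to Scalapino, Sears and Ferrell [1]. Ising chains with growing couplings are known to order [7,8]. The sequence of unchanged, continuously varying and exponential local singularities is familiar from extended surface defects and parabolic shapes [9–11]. So is the identification of a local exponent with a gap after a logarithmic change of coordinate [11,12]. Transitions of infinite order also occur on growing networks [13].

Those solutions concern uniform chains, Ising spins or mean-field theories. To our knowledge, the critical behavior of the interacting field (2) has not been determined before. Our main tool is a two-sided, nonperturbative form of adiabatic evolution in imaginary time; see [14] for the perturbative theory.

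## II. The conformable GL model with fluctuations

### A. Gibbs measure and observables

As usual, we replace $T$ by $T_c$ except in the quadratic coefficient. Set

$$\phi=\frac{\psi}{\sqrt{mk_BT_c}},\quad\tau=2ma_0(T-T_c),\quad g=2bm^2k_BT_c,\quad s=1-\mu .$$

Up to a constant, the Boltzmann exponent is then $\int[\frac12x^{2s}|\phi'|^2+V(\phi)]dx$, with

$$V(\phi)=\frac\tau2|\phi|^2+\frac g4|\phi|^4+\frac{\tau_-^2}{4g},\qquad\tau_-=\max(-\tau,0).\tag{4}$$

Thus $V\ge0$, with equality at $|\phi|=\phi_0:=\sqrt{\tau_-/g}$.

Consider an $n$-component field on $[1,x]$ that is free at $1$ and pinned to $\rho\mathbf e$ at $x$, where $\mathbf e$ is a unit vector. The gradient term alone defines the Gaussian field $\phi(y)=\rho\mathbf e+B(y)$, where $B(y)=\int_y^xz^{-s}dW_z$ and $W$ is $n$-dimensional Brownian motion. The partition function relative to this field is

$$P_n(x,\rho)=\mathbb E\exp\Big(-\int_1^xV\big(\rho\mathbf e+B(y)\big)\,dy\Big).\tag{5}$$

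We denote the corresponding Gibbs average for $n=N$ by $\langle\cdot\rangle_{x,\rho}$. The response of the free end and the spontaneous magnetization are

$$w(x,\rho)=\langle\mathbf e\cdot\phi(1)\rangle_{x,\rho},\qquad M=\lim_{L\to\infty}w(L,\phi_0).\tag{6}$$

For $\tau\ge0$, the correlation function and the susceptibility of the free end are

$$G(x)=\lim_{L\to\infty}\langle\phi(1)\cdot\phi(x)\rangle_{L,0},\qquad\chi=\int_1^\infty G(x)\,dx.\tag{7}$$

The existence of both limits is proved in the appendices. Like surface quantities, $M$, $G$ and $\chi$ are local observables.

### B. Reduction to an anharmonic oscillator

By the Feynman–Kac formula, $P_n$ is the radial solution on $\mathbb R^n$ of

$$\partial_xP_n=-H_n(x)P_n,\qquad H_n(x)=-\tfrac12x^{-2s}\nabla^2+V,\qquad P_n(1,\cdot)=1.\tag{8}$$

The unnormalized average of $\phi_1(1)$ solves the same equation on $\mathbb R^N$, with initial value $\phi_1$. For radial $f$, the Laplacian of $\phi_1f$ in $N$ dimensions equals $\phi_1$ times the Laplacian of $f$ in $N+2$ dimensions. Uniqueness of polynomially bounded solutions therefore gives

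$$w(x,\rho)=\rho\,\frac{P_{N+2}(x,\rho)}{P_N(x,\rho)}.\tag{9}$$

Appendix A shows that

$$1\le\frac{w(x,\rho')}{w(x,\rho)}\le\frac{\rho'}{\rho}\quad(\rho'\ge\rho>0),\qquad w(x,\rho)\le\rho\quad\text{if }\tau\ge0.\tag{10}$$

In particular, replacing $\phi_0$ in (6) by another positive boundary value cannot create or destroy order.

Let $e_n(r)$ be the ground-state energy on $\mathbb R^n$ of

$$h_n(r)=-\tfrac12\nabla^2+\tfrac r2|u|^2+\tfrac14|u|^4+\tfrac14r_-^2,\tag{11}$$

and put $\mathcal D(r)=e_{N+2}(r)-e_N(r)$. By the identity used for (9), $\mathcal D(r)$ is the gap between the ground state of $h_N(r)$ and its lowest state of angular momentum one (its lowest odd state if $N=1$). It is positive and continuous.

The substitution $\phi=(gx^{2s})^{-1/6}u$ turns $H_n(x)$ into a multiple of $h_n$. The local gap at position $x$ is therefore

$$D(x)=g^{1/3}x^{-4s/3}\,\mathcal D\big(\tau g^{-2/3}x^{2s/3}\big).\tag{12}$$

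Appendix B gives the limiting forms

$$\mathcal D(r)\sim\sqrt r\quad(r\to+\infty),\qquad\mathcal D(r)\begin{cases}\sim\dfrac{N-1}{2|r|},&N\ge2,\\[6pt]\le Ce^{-c|r|^{3/2}},&N=1,\end{cases}\quad(r\to-\infty).\tag{13}$$

At $\mu=1/4$ we also need the oscillator $h_n^*=-\frac12\nabla^2+\frac1{32}|u|^2+\frac g4|u|^4$, with ground-state energy $e_n^*$. Its gap is

$$\Delta(g)=e^*_{N+2}-e^*_N=g^{1/3}\,\mathcal D\big(g^{-2/3}/16\big).\tag{14}$$

### C. A single estimate for all regimes

Define a local correlation length $\ell$, a fluctuation amplitude $\sigma$ and a typical field strength $\lambda$ by

$$\frac1{\ell(x)}=\max\Big\{\frac1x,\;x^{-4s/3}+|\tau|^{1/2}x^{-s}\Big\},\qquad\sigma^2=x^{-2s}\ell,\qquad\lambda=\phi_0+\sigma.\tag{15}$$

Let $K\ge2$ be a large constant, fixed in Appendix D, and set

$$X=\begin{cases}(K^2/|\tau|)^{1/(2\mu)},&\mu\le1/4,\\K^{3/(4\mu-1)},&\mu>1/4.\end{cases}\tag{16}$$

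We take $K$ large enough that $X\ge2$. If $\tau=0$ and $\mu\le1/4$, then $X=\infty$.

For $x\le X$ one has $\ell\asymp x$ and $\sigma\asymp x^{\mu-1/2}$. For $x\ge X$ the second entry in (15) is the larger one, and $\ell(x)/x\le K^{-1}(X/x)^\vartheta$. Here $\vartheta=\mu$ if $\mu\le1/4$, and $\vartheta=(4\mu-1)/3$ otherwise.

Appendices C and D prove that, for all $x\ge1$ and both signs of $\tau$,

$$\boxed{\;w\big(x,\lambda(x)\big)\asymp A(\bar x)\exp\Big(-\int_{\bar x}^xD(y)\,dy\Big),\qquad\bar x=\min(x,X),\;}\tag{17}$$

where

$$A(x)=\begin{cases}\phi_0+x^{\mu-1/2},&\mu<1/4,\\x^{-\Delta},&\mu=1/4,\\1,&\mu>1/4.\end{cases}\tag{18}$$

Appendix E proves that, for $\tau\ge0$ and $x\ge2$,

$$G(x)\asymp\sigma(x)\,w\big(x,\sigma(x)\big).\tag{19}$$

The constants are uniform in $x$ and $\tau$, which allows us to read off the critical behavior.

## III. Critical exponents and thermodynamic quantities

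### A. Heat capacity

We first show that, for fixed $\tau$ and $\rho$,

$$P_N(L,\rho)=e^{-o(L)}.\tag{20}$$

Clearly $P_N\le1$. For the lower bound, let $f$ equal $\phi_0\mathbf e$ on $[1,L-L^s]$ and then move linearly to $\rho\mathbf e$ at $L$. Its gradient energy is $O(L^s)$. By the Cameron–Martin formula and symmetry, the Gaussian field stays within $\epsilon$ of $f$ with probability at least $e^{-O(L^s)}\,\mathbb P(\sup|B|\le\epsilon)$.

The last factor is $e^{-o(L)}$, since $B$ is a Brownian motion run for the time $\int_1^Ly^{-2s}dy=o(L)$. On this event $\int V\le C\epsilon^2L+O(L^s)$. Letting $\epsilon\to0$ proves (20).

Restoring the constant added in (4), the free energy per unit length relative to the Gaussian field is $-\tau_-^2/(4g)$. The bulk heat capacity thus has a finite jump at $T_c$, and $\alpha=0$ for every $\mu<1$.

### B. Magnetization

There is no order for $\tau\ge0$. To see this, fix $\rho,\epsilon>0$. Paths with $|\phi|>\epsilon$ throughout $[L/2,L]$ have weight at most $e^{-g\epsilon^4L/8}$. By (20), their contribution to $w(L,\rho)$ tends to zero. Read any other path downward from $L$, and stop it when first $|\phi|\le\epsilon$. By the strong Markov property and (10), these paths contribute at most $\epsilon$. Hence $w(L,\rho)\to0$.

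For $\tau<0$ we have $\lambda(L)\to\phi_0$, so (10) and (17) give

$$M\asymp A(X)\exp\Big(-\int_X^\infty D(y)\,dy\Big).\tag{21}$$

By (12) and (13), the integral converges for every $\mu$ if $N=1$. For $N\ge2$,

$$D(y)\sim\frac{(N-1)g}{2|\tau|}\,y^{2\mu-2}\qquad(y\to\infty),\tag{22}$$

so the integral converges if and only if $\mu<1/2$. This establishes the phase diagram. We now let $\tau\uparrow0$.

*The range $\mu\le1/4$.* Since $\mathcal D(r)\le C/|r|$ for $r<0$,

$$\int_X^\infty D\le C\,\frac{X^{2\mu-1}}{|\tau|}=\frac C{K^2}X^{4\mu-1}\le C .$$

Thus $M\asymp A(X)$. For $\mu<1/4$ we have $X^{\mu-1/2}\le X^{-\mu}=|\tau|^{1/2}/K$, which gives $\beta=1/2$. For $\mu=1/4$ we have $X=K^4/\tau^2$, which gives $\beta=2\Delta(g)$.

By (13) and (14), $\Delta$ tends to $1/4$ as $g\to0$ and to infinity as $g\to\infty$. It is strictly increasing (Appendix C). Every $\beta>1/2$ therefore occurs at exactly one coupling. First-order perturbation theory for $h_n^*$ gives $\beta=\frac12+8(N+2)g+O(g^2)$.

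*The range $\mu>1/4$.* Now $X$ is a constant and $4s/3<1$, so $\int_0^XD\le C$. We may therefore extend the integral in (21) down to zero. The substitution $r=|\tau|g^{-2/3}y^{2s/3}$ gives $\int_0^\infty D=\mathcal C|\tau|^{-\kappa}$ exactly, with

$$\mathcal C=\frac{3\,g^{\mu/(1-\mu)}}{2(1-\mu)}\int_0^\infty r^{\kappa-1}\,\mathcal D(-r)\,dr.\tag{23}$$

This completes the derivation of (3). The relation $\asymp$ holds for $M$ itself, so no power of $|\tau|$ multiplies the exponential.

### C. Correlation length

For fixed $\tau>0$, Eqs. (12) and (13) give $D(y)\sim\sqrt\tau\,y^{\mu-1}$. From (17) and (19),

$$-\ln G(x)\sim(x/\xi)^\mu\quad(x\to\infty),\qquad\xi=(\mu^2/\tau)^{1/(2\mu)}.\tag{24}$$

Hence $\nu=1/(2\mu)$. At $\tau=0$ the same formulas yield

$$G(x)\asymp\begin{cases}x^{2\mu-1},&\mu<1/4,\\[2pt]x^{-1/4-\Delta},&\mu=1/4,\\[2pt]x^{-(1-\mu)/3}\exp\Big(-\dfrac{3g^{1/3}\mathcal D(0)}{4\mu-1}\,x^{(4\mu-1)/3}\Big),&\mu>1/4.\end{cases}\tag{25}$$

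With the convention $G\asymp x^{1-\eta}$, the first two cases give $\eta=2-2\mu$ and $\eta=5/4+\Delta$.

For $\mu>1/4$, the decay (24) sets in only beyond the length $(g^{2/3}/\tau)^{3/(2s)}$, where the argument of $\mathcal D$ in (12) reaches one. Close to $T_c$, this length is much larger than $\xi$.

### D. Magnetic susceptibility

Let $\mu\le1/4$ and $\tau>0$. For $2\le x\le X$, $G$ has the critical form (25). For $x\ge X$ we have $\sigma(x)\le C\sigma(X)$ and $D(x)\ge c\sqrt\tau\,x^{\mu-1}$, so

$$G(x)\le C\,G(X)\,e^{-c(x/X)^\mu}.$$

This tail contributes at most $CX\,G(X)$ to $\chi$. Integrating (25) up to $X$, we obtain as $\tau\downarrow0$

$$\chi\asymp\begin{cases}\tau^{-1},&\mu<1/4,\\\tau^{-(3/2-2\Delta)},&\mu=1/4,\ \Delta<3/4,\\\ln(1/\tau),&\mu=1/4,\ \Delta=3/4,\\1,&\mu=1/4,\ \Delta>3/4.\end{cases}\tag{26}$$

For $\mu>1/4$ and all $\tau\ge0$ we have $D(x)\ge cx^{-4s/3}$. Then $G(x)\le C\exp(-cx^{(4\mu-1)/3})$, and $\chi$ stays bounded.

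### E. Unified treatment of the exponents

The results are collected below. The entry for $\beta$ in the last column presupposes an ordered phase.

| | $\mu<1/4$ | $\mu=1/4$ | $\mu>1/4$ |
|---|---|---|---|
| $\alpha$ (bulk) | $0$ | $0$ | $0$ |
| $\beta$ | $1/2$ | $2\Delta(g)$ | essential singularity |
| $\gamma$ | $1$ | $3/2-2\Delta(g)$ if $\Delta<3/4$ | $\chi$ bounded |
| $\nu$ | $1/(2\mu)$ | $2$ | $1/(2\mu)$ |
| $\eta$ | $2-2\mu$ | $5/4+\Delta(g)$ | stretched exponential |

Whenever $\chi$ diverges as a power, the exponents satisfy

$$\gamma=\nu(2-\eta),\qquad\beta+\gamma=\tfrac32.\tag{27}$$

These constraints between observables follow from the functional (2), with no scaling hypothesis.

## IV. Application to superconducting order and fractional models

A superconducting order parameter has $N=2$. In the absence of a gauge field, the model has long-range phase coherence below $T_c$ exactly when $\mu<1/2$. At $\mu=1/2$, Eqs. (17) and (22) give

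$$w(L,\phi_0)=L^{-g/(2|\tau|)+o(1)},\tag{28}$$

so the low-temperature phase has algebraic order with a temperature-dependent exponent. For $\mu>1/2$, coherence decays as a stretched exponential, with $-\ln w\sim gL^{2\mu-1}/[2|\tau|(2\mu-1)]$.

Reference [2] presents the conformable derivative as a local substitute for fractional operators. Our solution shows how far this goes. For $\mu<1/4$, the values of $\beta,\gamma,\nu,\eta$ coincide with the classical exponents of the one-dimensional model with kinetic operator $(-\nabla^2)^\mu$ [15].

Above $\mu=1/4$ the two models differ. Renormalization-group theory predicts nonclassical power laws for the fractional model when $1/4<\mu<1/2$ [15], whereas (3) gives an essential singularity. For $\mu>1/2$ the corresponding long-range Ising chain has no transition [16], whereas the scalar conformable model still orders.

## V. Conclusions and outlook

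In one dimension, a single conformable GL functional determines all the exponents considered in [2], with fluctuations included. They depend on $\mu$ alone for $\mu<1/4$ and on one oscillator gap at $\mu=1/4$. Beyond that value the magnetization vanishes faster than any power. The deformation creates a phase transition where the standard model has none, so it cannot be removed by a change of variables (Appendix F).

The scope of these results should be kept in mind. They concern the spatial functional (2), and not the functional of [2] that uses temperature as a coordinate. The nonclassical exponents are local, while the bulk free energy keeps its Landau form. Amplitudes are bounded but not computed. We have made no comparison with the niobium data of [2], which refer to three-dimensional samples. Higher dimensions and the critical isotherm remain open.

## Appendix A: Comparison inequalities

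Under the Gaussian measure, $R=|\phi|$ is a time-changed Bessel process. Its transition density is totally positive of order two [17]. Every discretization of the Gibbs law of $R$ therefore satisfies the FKG lattice condition, since on-site weights preserve that condition. The Holley–Preston inequality [18] gives two rules, which pass to the continuum limit:

1. Raising a pinned value of $R$ raises the process $R$ stochastically.
2. Multiplying the weight by a nonincreasing functional of $R$ lowers it stochastically.

For $N\ge2$, the direction of $\phi$ given $R$ is a spherical Brownian motion with clock $\int y^{-2s}R^{-2}dy$ [19]. Hence

$$w(x,\rho)=\Big\langle R(1)\exp\Big(-\frac{N-1}2\int_1^xy^{-2s}R(y)^{-2}dy\Big)\Big\rangle_{x,\rho}.$$

For $N=1$, reflection gives the same formula with the exponential replaced by the indicator that $R$ never vanishes. Both functionals increase with $R$. By rule 1, $w$ is nondecreasing in $\rho$.

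Let $\zeta$ denote the two additional components of $B$ in $P_{N+2}$. Equation (9) reads

$$\frac{w(x,\rho)}\rho=\Big\langle\mathbb E_\zeta\exp\Big(-\int_1^x\Big[\frac{\tau+gR^2}2|\zeta|^2+\frac g4|\zeta|^4\Big]dy\Big)\Big\rangle_{x,\rho}.$$

This functional decreases with $R$, and it is at most one if $\tau\ge0$. This proves (10).

Rule 1 also shows that a partition function with a radially increasing potential is nonincreasing in the modulus of a pinned value.

## Appendix B: The local oscillator

**Potential.** Put $d=\big||\phi|-\phi_0\big|$. For both signs of $\tau$ one has $V\asymp|\tau|d^2+d^4$. Moreover,

$$\ell|\tau|\sigma^2=(\ell|\tau|^{1/2}x^{-s})^2,\qquad\ell\sigma^4=(\ell x^{-4s/3})^3 .$$

The two bracketed numbers sum to at most one, and to exactly one if $x\ge X$. With $q=d/\sigma$ we obtain

$$\ell V\le C(q^2+q^4)\quad(x\ge1),\qquad\ell V\ge c(q^2-1)\quad(x\ge X).\tag{B1}$$

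For $x\ge X$ and $q=|\rho-\phi_0|/\sigma$, it follows that

$$c\,e^{-C(q^2+q^4)}\le\mathbb E\exp\Big(-\int_{x-\ell}^xV(\rho\mathbf e+B)\,dy\Big)\le Ce^{-cq^2}.\tag{B2}$$

Indeed, $\ell\le x/2$, so each component of $B$ has variance at most $4\sigma^2$ on this interval. The lower bound is then Jensen's inequality. For the upper bound, $\sup|B|\le\sigma q/2$ except with probability $Ce^{-cq^2}$, and on that event $\int V\ge cq^2-C$.

**Spectrum.** We work in $L^2(\rho^{n-1}d\rho)$, with $n\in\{N,N+2\}$. Let $E_n(x)$ and $\Omega_n(x)>0$ be the ground-state energy and normalized ground state of $H_n(x)$. Let $\Lambda_n(x)$ be the gap to the next *radial* level. Note that $D=E_{N+2}-E_N$.

The radial levels of $h_n(r)$ are simple and continuous in $r$. As $r\to\pm\infty$, the radial problem is semiclassical, with one nondegenerate well at $|u|=\sqrt{r_-}$. We use two standard facts for such a well [20]. First, each low-lying level is asymptotic to that of the harmonic approximation. Second, the ground state is exponentially small in the inverse semiclassical parameter away from the well.

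The $k$th radial level is thus asymptotic to $(2k+n/2)\sqrt r$ as $r\to+\infty$, and to $(k+\frac12)\sqrt{2|r|}$ as $r\to-\infty$. In the second limit, the ground-state mass in $|u|\le\sqrt{|r|}/2$ is $O(e^{-c|r|^{3/2}})$. Rescaling gives, for $x\ge X$,

$$E_n\le C/\ell,\qquad\Lambda_n\ge c/\ell,\tag{B3}$$

with constants independent of $K$.

The same facts give (13). The limit $r\to+\infty$ is immediate. As $r\to-\infty$, the ground states concentrate at $|u|^2\sim|r|$. As a trial state of angular momentum one, multiply the ground state of $h_N$ by $u_1/|u|$ and by a cutoff that rises from $0$ to $1$ between $|u|=\sqrt{|r|}/4$ and $\sqrt{|r|}/2$. This yields

$$\mathcal D\le\frac{N-1}{2|r|}\big(1+o(1)\big)+O\big(e^{-c|r|^{3/2}}\big).$$

Conversely, use the radial profile of the lowest state of angular momentum one as a trial state for $e_N$. With averages taken in that state,

$$\mathcal D\ge\frac{N-1}2\langle|u|^{-2}\rangle\ge\frac{N-1}{2\langle|u|^2\rangle}\sim\frac{N-1}{2|r|}.$$

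**Ground state.** For $x\ge X$,

$$\int q^2\,\Omega_n^2\,\rho^{n-1}d\rho\le C,\qquad\Omega_n(\rho)^2\le\frac C{\sigma(\rho+\sigma)^{n-1}}.\tag{B4}$$

The first bound follows from $\langle\Omega_n,V\Omega_n\rangle\le E_n$, (B1) and (B3).

For the second, write $\mathcal T=H_n-V$. Then $\Omega_n=e^{\ell E_n}e^{-\ell H_n}\Omega_n\le Ce^{-\ell\mathcal T}\Omega_n$, and $e^{-\ell\mathcal T}$ is Gaussian smoothing with variance $\sigma^2$. Its kernel with respect to $\rho'^{\,n-1}d\rho'$ is proportional to the average of a Gaussian density over a sphere of radius $\rho$. The kernel is therefore at most $C\sigma^{-1}(\rho+\sigma)^{1-n}$, and the Cauchy–Schwarz inequality gives the claim.

Finally, $\partial_xH_n=-(2s/x)\mathcal T$ and $0\le\mathcal T\le H_n$. Let $\Pi$ be the projection orthogonal to $\Omega_n$. Then

$$j(x):=\|\partial_x\Omega_n\|=\frac{2s}x\big\|(H_n-E_n)^{-1}\Pi\,\mathcal T\Omega_n\big\|\le\frac{2s}x\,\frac{\sqrt{E_n+\Lambda_n}}{\Lambda_n}\sqrt{E_n}\le\frac Cx,\tag{B5}$$

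where we wrote $\mathcal T=\mathcal T^{1/2}\mathcal T^{1/2}$ and used (B3). This constant is also independent of $K$.

## Appendix C: The partition function up to the crossover

Let $p_n(x)=x^{n/8-e_n^*}$ if $\mu=1/4$, and $p_n=1$ otherwise. We claim that for $1\le x\le X$ and any fixed $Y$,

$$P_n(x,\rho)\le Cp_n(x)\quad\text{for all }\rho,\qquad P_n(x,\rho)\ge c_Y\,p_n(x)\quad\text{if }|\rho-\phi_0|\le Y\sigma(x).\tag{C1}$$

**The case $\mu\ne1/4$.** The upper bound is $P_n\le1$. If $\mu<1/4$, then $\mathbb E|B(y)|^2\le Cy^{2\mu-1}$, and Jensen's inequality gives

$$-\ln P_n\le C_Y\int_1^X\big(|\tau|y^{2\mu-1}+y^{4\mu-2}\big)dy\le C_Y .$$

If $\mu>1/4$, the same argument applies because $X$ is a constant.

**The case $\mu=1/4$.** Set $t=\ln x$, $u=x^{1/4}\rho$ and $P_n=x^{n/8}e^{u^2/8}F(t,u)$. Direct substitution in (8) gives

$$\partial_tF=-\Big(-\tfrac12\nabla^2+\tfrac1{32}u^2+xV\Big)F,\qquad F(0,u)=e^{-u^2/8}.\tag{C2}$$

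At $\tau=0$ the operator on the right is $h_n^*$. Its ground state $\Omega_n^*$ decays faster than any Gaussian, so $F(0)\ge c\Omega_n^*$. Hence $F(t)\ge ce^{-e_n^*t}\Omega_n^*$, which is the lower bound at $\tau=0$.

For $\tau\ne0$ we have $\phi_0\le Cx^{-1/4}$, so $u$ is bounded in the range considered. Under the pinned measure at $\tau=0$, rule 2 gives

$$\langle|\phi(y)|^2\rangle\le\rho^2+2ny^{-1/2}\le C_Yy^{-1/2}.$$

By Jensen's inequality, switching on $\tau$ multiplies $P_n$ by at least $\exp(-C_Y|\tau|x^{1/2}-C\tau^2x)$. This is bounded below because $\tau^2X=K^4$.

For the upper bound, put $\theta(y)=\frac12(y/x)^{1/2}$ and use

$$V\ge(1-\theta)\frac g4|\phi|^4-\frac{\tau^2}{4g\theta}.$$

The integral of the last term over $[1,x]$ is at most $\tau^2x/g\le C$. Thus $P_n\le C\tilde P_n$, where $\tilde P_n$ is the partition function for the potential $(1-\theta)g|\phi|^4/4$. By Appendix A, $\tilde P_n$ is largest at $\rho=0$.

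The corresponding operator in (C2) is at least $(1-\theta)h_n^*$, and $\int_1^x\theta\,dy/y\le1$. Hence $\|\tilde F(t')\|\le Ce^{-e_n^*t'}$ for $t'\le t$. Evolution over the last unit of $t$ is dominated by the heat kernel, which maps $L^2$ to $L^\infty$. So $\tilde F(t,0)\le Ce^{-e_n^*t}$ for $t\ge1$. For $t\le1$ we use $P_n\le1$. This proves (C1).

**Consequences.** Equations (9) and (C1) give $w(x,\lambda)\asymp\lambda\,p_{N+2}/p_N\asymp A(x)$. This is (17) for $x\le X$.

If $X<\infty$, apply the Markov property at $X-\ell(X)$, together with (C1) and (B2). This gives $P_n(X,\rho)\le Cp_n(X)e^{-cq^2}$. With the lower bound in (C1), we obtain at $x=X$

$$\|P_n\|^2\asymp p_n^2\,\sigma\lambda^{n-1},\qquad\frac{\|P_{N+2}\|}{\|P_N\|}\asymp A(X).\tag{C3}$$

By (B4), we can fix $Y$ so that $S=\{q\le Y\}$ carries at least $3/4$ of the mass of $\Omega_n(X)^2$. Then (B4), (C1) and (C3) imply

$$P_n(X,\rho)\ge c\,\|P_n(X)\|\,\Omega_n(X,\rho)\qquad(\rho\in S).\tag{C4}$$

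**Monotonicity of $\Delta$.** At $\mu=1/4$ and $\tau=0$, Eq. (C2) shows that $x^\Delta w(x,x^{-1/4}u)$ converges to a positive multiple of $u\,\Omega^*_{N+2}/\Omega_N^*$. By (10) this function is nondecreasing, and it is not constant. Its square is the ratio of the two radial probability densities. The Hellmann–Feynman formula therefore gives $d\Delta/dg=\frac14(\langle u^4\rangle_{N+2}-\langle u^4\rangle_N)>0$.

## Appendix D: Evolution beyond the crossover

By (B3) and (B5), $j/\Lambda_n\le C\ell/x\le CK^{-1}(X/x)^\vartheta$ for $x\ge X$, with $C$ independent of $K$. We fix $K$ so large that

$$j\le\Lambda_n/4,\qquad\int_X^\infty\frac{j^2}{\Lambda_n}\,dx\le C.\tag{D1}$$

We suppress the index $n$ where possible.

**Differential inequalities.** For a positive solution of $f'=-Hf$, write $f=a\Omega+f_\perp$ with $f_\perp\perp\Omega$, and set $z=\|f_\perp\|/a$. Since $\Omega'\perp\Omega$, we have $a'=-Ea+\langle\Omega',f_\perp\rangle$. Differentiating $\|f_\perp\|^2=\|f\|^2-a^2$ gives $\|f_\perp\|'\le-(E+\Lambda)\|f_\perp\|+ja$. Therefore

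$$|a'/a+E|\le jz,\qquad z'\le-\Lambda z+j(1+z^2).\tag{D2}$$

The same inequalities hold for the adjoint evolution, with the prime denoting $-d/dx$.

**Norms.** Fix $L\ge X$. Let $Z>0$ be the solution of the adjoint equation that starts from $\Omega(L)$ at $L$ and runs down to $X$. Initially $a=1$ and $z=0$. By (D1) and (D2), $z$ cannot cross $1/2$. Hence $z'\le-\Lambda z+2j$, and

$$(z^2)'\le-\Lambda z^2+4j^2/\Lambda .$$

Integration gives $\int\Lambda z^2\le4\int j^2/\Lambda$. By the Cauchy–Schwarz inequality, $\int jz\le2\int j^2/\Lambda\le C$. Thus

$$Z(X)=a\,\big(\Omega(X)+Z_\perp\big),\qquad\|Z_\perp\|\le\tfrac12,\qquad a\ge c\,e^{-\int_X^LE}.$$

Both $Z$ and $P$ are positive, so we may restrict their scalar product to $S$ and use (C4):

$$\langle\Omega(L),P(L)\rangle=\langle Z(X),P(X)\rangle\ge c\,a\,\|P(X)\|\Big(\frac34-\frac12\Big).$$

On the other hand, $\|P(x)\|e^{\int_X^xE}$ is nonincreasing because $H\ge E$. Together these give, for every $L\ge X$,

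$$\langle\Omega_n(L),P_n(L)\rangle\asymp\|P_n(L)\|\asymp\|P_n(X)\|\,e^{-\int_X^LE_n}.\tag{D3}$$

**Pointwise values.** Let $I=[\lambda/Y,Y\lambda]$, with all scales evaluated at $L$. The mass of $\Omega_n^2$ outside $I$ tends to zero as $Y\to\infty$, uniformly in $L$ and $\tau$. Above $Y\lambda$ this follows from the first bound in (B4). Below $\lambda/Y$ it follows from the first bound if $\phi_0\ge\sqrt Y\sigma$, and from the second bound otherwise.

For a large fixed $Y$, Eq. (D3) therefore implies

$$\|P_n\mathbf 1_I\|\ge\langle\Omega_n\mathbf 1_I,P_n\rangle\ge c\|P_n\|.$$

By (9),

$$\|P_{N+2}\mathbf 1_I\|^2=\int_Iw^2P_N^2\,\rho^{N-1}d\rho,\tag{D4}$$

and by (10), $w(L,\rho)\asymp w(L,\lambda)$ on $I$. Hence $w(L,\lambda)\asymp\|P_{N+2}(L)\|/\|P_N(L)\|$. Inserting (D3) and (C3) proves (17) for $x\ge X$.

**Existence of $M$.** Fix $\tau<0$. By (D3), the ratio $z$ belonging to $P_n$ is bounded, so (D2) gives $z'\le-\Lambda z+Cj$. Since $j/\Lambda\to0$ and $\int\Lambda=\infty$, it follows that $z\to0$.

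Also $\sigma(L)\to0$, so $P_n^2/\|P_n\|^2$ concentrates at $\phi_0$. Applying (D4) and (10) to arbitrarily short intervals around $\phi_0$ yields $w(L,\phi_0)\sim\|P_{N+2}(L)\|/\|P_N(L)\|$. Each quantity $\|P_n(L)\|e^{\int_X^LE_n}$ is monotone with a positive limit, and $\int_X^LD$ is monotone. The limit (6) therefore exists.

## Appendix E: The correlation function

Let $\tau\ge0$. The Markov property and rotation invariance give

$$\langle\phi(1)\cdot\phi(x)\rangle_{L,0}=\big\langle R(x)\,w(x,R(x))\big\rangle_{L,0}.$$

By rule 1 this is nondecreasing in $L$. By (10),

$$\sigma w(x,\sigma)\,\mathbf 1_{\{\rho\ge\sigma\}}\le\rho\,w(x,\rho)\le\sigma w(x,\sigma)\,\big(1+\rho^2/\sigma^2\big).$$

To prove the existence of $G$ and (19), it is thus enough to show for all large $L$ that

$$\langle R(x)^2\rangle_{L,0}\le C\sigma^2\quad(x\ge1),\qquad\big\langle\mathbf 1_{\{R(x)\ge\sigma\}}\big\rangle_{L,0}\ge c\quad(x\ge2).\tag{E1}$$

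*Upper bound.* First let $x\ge X$. The parts of the system outside $[x-\ell,x]$ contribute weights that are nonincreasing in $R(x-\ell)$ and $R(x)$. By rule 2, removing them raises $R(x)$. The remaining density of $\phi(x)$ is proportional to the middle term of (B2), which gives the bound.

For $x<X$, condition on the field at $X'=\min(X,L)$ and remove $V$ from $[1,X']$. By rule 2,

$$\langle R(x)^2\rangle\le\langle R(X')^2\rangle+N\int_x^{X'}y^{-2s}dy\le C\sigma(x)^2.$$

*Lower bound.* By rule 1, pinning $R$ to zero at $x\pm\ell/2$ lowers $R(x)$. The result is a Gaussian bridge with variance $\asymp\sigma^2$ at $x$, reweighted by $e^{-\int V}\le1$. With Gaussian probability at least $c$, this bridge has $R(x)\ge\sigma$ and $\sup R\le2\sigma$. On that event $\int V\le C$ by (B1). This proves (E1).

## Appendix F: On the change of variables

The coordinate $y=x^\mu/\mu$ turns $D_x^{(\mu)}$ into $d/dy$, as emphasized in [5,6]. If the measure in (2) were $x^{\mu-1}dx$, the model would be exactly the standard GL chain and would have no transition.

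With the measure $dx$, the whole free energy density instead acquires the weight $(\mu y)^{1/\mu-1}$. Up to a constant, this is the radial measure in $1/\mu$ dimensions. The thresholds $\mu=1/4$ and $\mu=1/2$ correspond to the dimensions four and two. The new critical behavior thus comes from combining the conformable derivative with the undeformed measure.
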